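# Absence of Power-Law Domain Growth in the Two-Dimensional Dilute Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of coarsening in diluted ferromagnets have been described by a power law $R(t)\sim t^{\theta}$, with an exponent that depends on temperature and disorder. We prove that this is not the asymptotic law for the site-diluted Ising model on the square lattice with nonconserved (Glauber) kinetics. The proof covers every occupation probability $p_c<p<1$ and every sufficiently low fixed temperature. A droplet of size $L$ survives longer than any power of $L$. After a quench from infinite temperature, and for every $\theta>0$, the times at which $R(t)\ge t^{\theta}$ have density zero in the variable $\ln\ln t$. Nothing is assumed about roughness exponents or the curvature of the surface tension. The main step shows that a valley of depth $D$ in the wall free energy has probability at least $e^{-o(D)}$.

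## I. INTRODUCTION

A ferromagnet that is cooled suddenly into its ordered phase breaks up into regions of opposite magnetization. Surface tension straightens the walls between these regions, and their typical size $R(t)$ increases. In a pure magnet one expects $R\sim t^{1/2}$ [1]. Frozen impurities pin the walls, and the law that replaces $t^{1/2}$ has been disputed for forty years.

Huse and Henley [2] argued that pinning barriers grow as a power of $R$, which makes the growth logarithmic. Paul, Puri and Rieger (PPR) [3,4] simulated the random-bond model and the *dilute Ising model* (DIM). They found power laws with variable exponents, and attributed them to barriers of order $\ln R$. Such barriers had been proposed earlier for the percolation threshold [5]. Later simulations [6,7] saw the effective exponent drift downward. They were interpreted as a crossover to logarithmic growth, with a true power law only at the threshold. However, a simulation cannot distinguish a drift to zero from convergence to a small positive exponent.

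The rigorous results known to us are compatible with the PPR picture. For independent random bonds, Wouts [8] turned the rare-region argument of Huse and Fisher [9] into a lower bound on the mixing time of a box of size $L$ with uniform boundary spins. The bound is a power of $L$, with an exponent at least of order $1/T$ in the diluted case. He also proved that each fractional annealed surface tension is strictly below the quenched one, under a temperature threshold that depends on the fractional power [10]. In the pure planar model the mixing time is polynomial [11].

Here we establish three statements for the planar DIM above the percolation threshold, at fixed low temperature:

(a) The lifetime of a droplet exceeds every power of its size.

(b) Domain growth after a quench has no positive asymptotic exponent.

(c) The strict inequality between surface tensions holds for all fractional powers at the same temperature.

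Section II defines the model and states the results. Section III studies the free energy of a single wall and proves (c). Section IV constructs a pinned droplet. Section V treats the kinetics and proves (a) and (b). Section VI discusses the scope of the results.

## II. GROWTH LAWS IN THE DILUTE ISING MODEL

### A. Barriers and Growth Laws

The usual phenomenology combines curvature-driven motion with activation over a barrier $E_B(R)$:
$$
\frac{dR}{dt}\propto \frac{1}{R}\,e^{-E_B(R)/T}.
$$
The choice $E_B\sim R^{\psi}$ gives $R\sim(\ln t)^{1/\psi}$ [2]. The choice $E_B\simeq\epsilon\ln R$ gives the PPR law [4]
$$
R(t)\sim t^{\theta},\qquad \theta=\frac{1}{2+\epsilon/T}. \tag{1}
$$
It also gives a lifetime of order $L^{2+\epsilon/T}$ for a droplet of size $L$. Our proofs do not use this phenomenology.

### B. Modeling and Definitions

The Hamiltonian on $\mathbb Z^2$ is
$$
\mathcal H=-\sum_{\langle ij\rangle}\varepsilon_i\varepsilon_j\sigma_i\sigma_j,\qquad \sigma_i=\pm1 .
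$$
The $\varepsilon_i$ are independent, equal to $1$ with probability $p$ and to $0$ otherwise. A bond is *occupied* if both its ends are, and *broken* if its spins differ. For convenience we keep a spin on each vacant site, where it interacts with nothing. We write $\beta=1/T$ and $\Lambda_L=[-L,L]^2\cap\mathbb Z^2$. The symbols $\mathbb P$ and $\mathbb E$ refer to all the randomness, including the disorder.

We use the Metropolis rule of Ref. [4] in continuous time. Each site has an up clock and a down clock, both Poisson of rate one, and each ring carries a uniform random number in $[0,1]$. The spin is turned in the indicated direction if this number is below $\min(1,e^{-\beta\Delta\mathcal H})$. Copies driven by the same rings and numbers preserve the sitewise order of configurations.

Let $\sigma_t$ start from independent unbiased spins, and let $\sigma^\pm_t$ start from the two uniform states. Let $m=\mathbb E[\varepsilon_0\langle\sigma_0\rangle^+]$, where $\langle\cdot\rangle^+$ is the plus Gibbs state. Then $\mathbb E[\varepsilon_0\sigma_t^+(0)]\to m$ as $t\to\infty$ [12]. For $p>p_c$ and large $\beta$ one has $m>0$ [13].

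We separate domains from thermal fluctuations by comparing replicas, following Derrida and Hinrichsen and Antoni [14]. A box is *pure* at time $t$ if $\sigma_t$ agrees with $\sigma^+_t$ on all its occupied sites, or with $\sigma_t^-$ on all of them. Fix $0<\eta<m$ and define
$$
R(t)=\sup\{L:\ \Lambda_L\text{ is pure at time }t\text{ with probability}\ge1-\eta\},
$$
with $R(t)=0$ if there is no such $L$. The correlation function is $C(r,t)=\mathbb E[\varepsilon_0\varepsilon_r\sigma_t(0)\sigma_t(r)]$.

### C. Statement of Results

Fix $p_c<p<1$. There is a $\beta_0(p)<\infty$ such that the following theorems hold for each $\beta\ge\beta_0$.

**Theorem 1 (droplets).** *Let $\xi^L_t$ start with plus spins in $\Lambda_L$, all spins outside being frozen at minus. For every $K<\infty$,*
$$
\liminf_{L\to\infty}\ \inf_{t\le L^K}\ \mathbb E[\varepsilon_0\,\xi^L_t(0)]\ \ge\ m .
$$

By monotonicity, the same holds when the outside spins are allowed to evolve.

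**Theorem 2 (quench).** *There is a constant $v$ with the following property. Let $0<\theta\le1$ and $K<\infty$. If $s$ is sufficiently large and $R(s)\ge s^\theta$, then for all $s\le t\le s^K$,*
$$
R(t)\le vs,\qquad\text{and}\qquad |C(r,t)|\le 3\eta\quad\text{for }|r|\ge vs .
$$
*Consequently, the set $\{t:R(t)\ge t^\theta\}$ has density zero in the variable $\ln\ln t$. In particular, Eq. (1) fails for every finite $\epsilon$.*

Below, $|\cdot|$ is the Euclidean norm. The constants $c,C>0$ may depend on $p$, $\beta$ and parameters fixed earlier, but not on the lengths that are sent to infinity.

## III. FREE ENERGY OF A DOMAIN WALL

### A. Contour Weights

Give the dual edge $e$ crossing the bond $ij$ the weight $x_e=e^{-2\beta\varepsilon_i\varepsilon_j}$. For a set $\omega$ of dual edges, let $x^\omega=\prod_{e\in\omega}x_e$, and let $\partial\omega$ be its set of odd-degree vertices. For a finite set $G$ of dual edges put
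$$
Z_G(A)=\sum_{\omega\subset G,\ \partial\omega=A}x^\omega,\qquad \langle A\rangle_G=\frac{Z_G(A)}{Z_G(\emptyset)} .
$$
These ratios are the correlation functions of the dual ferromagnet. By the Griffiths inequalities, $\langle A\rangle_G\le1$ increases with $G$ and with the weights, and
$$
\langle A\triangle A'\rangle_G\ge\langle A\rangle_G\langle A'\rangle_G. \tag{2}
$$

Write $uv=\{u\}\triangle\{v\}$, $g_G(u,v)=\langle uv\rangle_G$ and $f_G=-\ln g_G$. Thus $f_G(u,v)$ is the free energy of a wall from $u$ to $v$, in units of $T$. It obeys the triangle inequality, and it is at most $2\beta$ times the length of any connecting path in $G$.

We drop the subscript for the infinite-volume limit. We write $f^{(w)}(u,v)$ when $G$ consists of the edges within distance $w$ of the segment $[u,v]$. Every $g_G$ is an increasing function of the set of vacancies. Such functions are positively correlated, by the Harris inequality.

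Our first lemma is a form of the chain rule for random lines [15]. A *probe* from $u$ to $v$ in an edge set $E$ is a deterministic walker that starts at $u$. It inspects the not yet inspected edges at its current vertex, in an order that may depend on its history, and crosses the first one that belongs to $\omega$. It *succeeds*, and stops, if it reaches $v$ having inspected only edges of $E$. When several probes run in succession, each ignores the edges inspected by the earlier ones.

**Lemma 1.** *Consider $k$ successive probes, from $u_i$ to $v_i$ in $E_i$. The total weight of the $\omega\subset G$ with $\partial\omega=A$ on which all succeed is at most*
$$
Z_G(\emptyset)\,\langle A'\rangle_G\prod_{i=1}^k g_{G\cap E_i}(u_i,v_i),\qquad A'=A\triangle u_1v_1\triangle\cdots\triangle u_kv_k .
$$

*Proof.* The case $k=0$ is an identity. Suppose that the first probe follows $\gamma$ and inspects the set $\Delta\supset\gamma$. This happens exactly when $\omega=\gamma\cup\omega'$, with $\omega'\subset G\setminus\Delta$ and $\partial\omega'=A\triangle u_1v_1$. By induction and monotonicity in $G$, the contribution of $\gamma$ is at most
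$$
x^\gamma Z_{G\setminus\Delta}(\emptyset)\,\langle A'\rangle_G\prod_{i\ge2}g_{G\cap E_i}(u_i,v_i).
$$
The ratio
$$
\frac{Z_G(\emptyset)}{Z_{G\setminus\Delta}(\emptyset)}=\sum_{\omega''\subset\Delta}x^{\omega''}\langle\partial\omega''\rangle_{G\setminus\Delta}
$$
can only decrease when $G$ is replaced by $G_1=G\cap E_1$. Finally, $\sum_\gamma x^\gamma Z_{G_1\setminus\Delta}(\emptyset)\le Z_{G_1}(u_1v_1)$. Indeed, the left side counts once each $\omega\subset G_1$ with $\partial\omega=u_1v_1$ on which the probe succeeds. ∎

We use the following standard counting bound twice. Suppose that the cells of a square grid are declared bad with a fixed range of dependence, and fix $\alpha>0$. If the probability of being bad is small enough, then for every $k$,
$$
\mathbb P(\text{some connected set of $k$ cells containing a given cell has}\ge\alpha k\text{ bad cells})\le e^{-k}. \tag{3}
$$
There are at most $C^k$ choices of the set and its bad cells, and a fixed fraction of these cells are mutually independent, which gives (3).

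A *trail* is a dual path without repeated edges. The next lemma is the analogue of an estimate of Kesten [16].

**Lemma 2.** *There is $c_0=c_0(p)>0$ such that, for $n\ge1/c_0$, with probability at least $1-e^{-c_0n}$ every trail of $n$ edges from a given vertex crosses at least $c_0n$ occupied bonds.*

*Proof.* A path that crosses no occupied bond follows a chain of vacancies joined by nearest-neighbor or diagonal steps. For $p>p_c$, the diameter of such chains has an exponential tail [17]. Call a cell of side $h$ bad if such a path leads from it out of the surrounding $3\times3$ block of cells. For large fixed $h$, Eq. (3) applies with $\alpha=1/2$.

A trail of $n$ edges meets at least $n/(Ch^2)$ cells. If $n$ is large, the trail crosses an occupied bond in the block of each good cell that it meets. Each bond belongs to a bounded number of blocks. ∎

We now choose $\beta_0\ge1$ so that $m>0$ and
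$$
2\beta_0c_0\ge\ln3+2+\ln\frac1{1-p}. \tag{4}
$$

Let $\mathcal K(L,n)$ be the event that every trail of length $n'\ge n$ starting at a corner of a site of $\Lambda_L$ crosses at least $c_0n'$ occupied bonds. Its complement has probability at most $CL^2e^{-c_0n}$.

Consider the Gibbs measure in $\Lambda_L$ with plus boundary spins. We allow further spins to be fixed at plus, and some bonds to be made *rigid*, that is, unbreakable. On $\mathcal K(L,n)$,
$$
\text{Prob}(\text{some minus cluster has diameter}\ge n)\le CL^2e^{-n}. \tag{5}
$$
Clusters always refer to nearest-neighbor connections, occupied or not. To prove (5), free the fixed spins, which only raises the probability by the FKG inequality. A given closed trail $\gamma$ is then entirely broken with probability at most $x^\gamma$. The Peierls sum is at most $CL^2\sum_{n'\ge n}3^{n'}e^{-2\beta c_0n'}$.

### B. Surface Tensions

We identify the dual lattice with $\mathbb Z^2$. For $\lambda>0$, the functions
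$$
\mathbb Ef(0,y)\qquad\text{and}\qquad \phi_\lambda(y)=-\lambda^{-1}\ln\mathbb E\big[g(0,y)^\lambda\big]
$$
lie between $0$ and $2\beta|y|_1$. Both are subadditive, by (2) and the Harris inequality. They therefore equal $\tau(y)+o(|y|)$ and $\tau_\lambda(y)+o(|y|)$, where $\tau$ and $\tau_\lambda$ are convex, homogeneous and invariant under the lattice symmetries. Subadditivity also gives $\mathbb Ef\ge\tau$.

We call $\tau$ the quenched surface tension and $\tau_\lambda$ the fractional annealed one. By Jensen's inequality, $\tau_\lambda\le\tau$ and $\tau_\lambda$ is nonincreasing in $\lambda$. Call $\lambda$ *strict* if $\tau_\lambda(y)<\tau(y)$ for all real $y\neq0$.

**Theorem 3.** *For $\beta\ge\beta_0$, every $\lambda>0$ is strict.*

The case $\lambda=1$ is elementary (compare Ref. [10]). We have $g(0,y)\le\sum_\gamma x^\gamma$, summed over trails from $0$ to $y$. Lemma 2 then gives
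$$
2|y|_1\le(2\beta c_0-\ln3)|y|_1\le\tau(y)\le2\beta|y|_1. \tag{6}
$$
On the other hand, $|y|_1$ suitably placed vacancies make $g(0,y)=1$. Hence $\tau_1(y)\le|y|_1\ln\frac1{1-p}$, which is less than $\tau(y)$ by (4).

**Lemma 3.** *Fix $C_0$. With probability tending to one as $B\to\infty$, all vertices $u,v$ with $|u|,|v|\le C_0B$ satisfy*
$$
\tau(v-u)-B\le f(u,v)\le f^{(B)}(u,v)\le\tau(v-u)+B .
$$

*Proof.* Given $\alpha>0$, choose $\ell$ and then $w$ so large that
$$
\mathbb Ef^{(w)}(0,z)\le\tau(z)+\alpha\ell\qquad\text{for all }|z|\le3\ell. \tag{7}
$$
Cut a long segment $[u,v]$ into equal parts of length between $\ell$ and $2\ell$, and round the division points to vertices. The resulting steps $z_i$ satisfy
$$
\sum_i\tau(z_i)\le\tau(v-u)+C|v-u|/\ell. \tag{8}
$$
The sum of $f^{(w)}$ over the steps is an upper bound on $f^{(w+1)}(u,v)$. Its terms are bounded and have a finite range of dependence. So with probability tending to one, the sum is at most $\tau(v-u)+(2\alpha+C/\ell)|v-u|$.

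Since $\mathbb Ef\ge\tau$, it follows that $\mathbb E(\tau-f)_+\le\mathbb E(f-\tau)_+=o(|v-u|)$. Apply both bounds to the finitely many pairs in a net whose mesh is a small multiple of $B$. The triangle inequality extends them to all pairs. ∎

### C. Probability of Deep Valleys

**Lemma 4.** *If $\lambda$ is strict, there is $\kappa\ge1$ with the following property. For each $\kappa'$ there is $w$ such that, for large $D$ and $\kappa D\le|v-u|\le\kappa'D$,*
$$
\mathbb P\big(f^{(w)}(u,v)\le\tau(v-u)-D\big)\ge e^{-1.1\lambda D}.
$$

We call this event a *valley* of depth $D$.

*Proof.* Choose $0<\delta<1$ with $\tau-\tau_\lambda\ge4\delta|\cdot|$, and put $\kappa=5/\delta$. Let $X_z=\tau(z)-f^{(w)}(0,z)$. Taking $\ell$ and then $w$ large, we have (7) with $\alpha=0.01/\kappa'$, and also
$$
\mathbb Ee^{\lambda X_z}\ge e^{\lambda\delta\ell}\qquad\text{for }\ell/2\le|z|\le3\ell .
$$
For each such $z$ there is an integer $k_z\in[\delta\ell/2,C\ell]$ with $\mathbb P(X_z\ge k_z)\ge e^{-\lambda k_z}$. Otherwise, since $X_z\le C\ell$, the expectation would be at most $e^\lambda(e^{\lambda\delta\ell/2}+C\ell)$, which is too small for large $\ell$.

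Cut $[u,v]$ into steps as in Lemma 3. Require $X_z\ge k_z$ on successive steps until the sum of the $k_z$ first reaches $1.05D$. The choice of $\kappa$ provides enough steps. On the remaining steps, require the sum of $f^{(w)}-\tau$ to be at most $0.02D$. This has probability at least $1/2$ for large $D$.

For large $\ell$ the error in (8) is at most $0.01D$. The requirements therefore give $f^{(w+1)}(u,v)\le\tau(v-u)-D$. All of them are increasing in the vacancies, so their joint probability is at least $\frac12e^{-\lambda(1.05D+C\ell)}$. ∎

The next lemma improves the exponent. If valleys have probability $q$, a wall meets at most about one per length $q^{-1/2}$. An extra valley can be placed anywhere along such a stretch, so its effective probability is $q^{1/2}$ rather than $q$. This recalls the rare-stretch strategy for pinning models [18]. Step 3 below is a moment version of the greedy-lattice-animal estimate [19].

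**Lemma 5.** *If $\lambda\le1$ is strict, then $0.8\lambda$ is strict.*

*Proof.* Apply Lemma 4 with $\kappa'=2\kappa$. Take $D$ large and put
$$
h=\lceil\kappa D\rceil,\qquad q=e^{-1.1\lambda D},\qquad n=\lfloor q^{-1/2}\rfloor,\qquad k=\lfloor n/2h\rfloor,\qquad \nu=0.6\lambda .
$$
By symmetry it suffices to consider $y=(y_1,y_2)$ with $y_1\ge|y_2|$. We let $y_1\to\infty$ at fixed $D$.

Put $j=\lfloor y_1/3n\rfloor$. For $1\le i\le j$, tile the vertical strip $[(3i-2)n,(3i-1)n)\times\mathbb R$ by squares of side $n$. We use three terms:

- A *route* is a choice of one square in each strip, with total vertical displacement at most $C_1nj$, starting from height $0$. Here $C_1$ is a large constant. There are at most $C^j$ routes.
- A *link* is a pair of vertices $(u,v)$ with $|v-u|_\infty=h$.
- A *chain* is a sequence of links $(u_i,v_i)$, $1\le i\le j$, whose starting points lie in the squares of a route.

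With $v_0=0$ and $u_{j+1}=y$, give each chain the weight
$$
\Phi=\prod_{i=0}^jg(v_i,u_{i+1})\prod_{i=1}^je^{-\tau(v_i-u_i)} .
$$

*Step 1: many chains have large weight.* We claim that, with probability tending to one,
$$
\sum_{\rm chains}\Phi^\nu\ge\tfrac14\,k^j\,e^{-\nu(\tau(y)+j+Dj/50)}. \tag{9}
$$
By Lemma 3, we may assume that $g_G(0,y)\ge e^{-\tau(y)-j}$ for a large finite box $G$. Sample $\omega\subset G$ with $\partial\omega=0y$, with probability proportional to $x^\omega$. Run a probe from $0$ that inspects the four directions in a fixed order. By parity it reaches $y$, along a trail $\gamma$. By Lemma 2 and (4), we may assume that trails longer than $3\beta y_1$ contribute at most $Ce^{-6\beta y_1}$ to $g_G(0,y)\ge e^{-4\beta y_1}$. Hence $\gamma$ has at most $3\beta y_1$ edges with probability at least $1/2$.

In each strip draw $k$ vertical lattice lines, spaced by $2h$. For each line, let $u$ be the first visit of $\gamma$ to it, and let $v$ be the first later vertex with $|v-u|_\infty=h$. Choosing one of these links in each strip produces $k^j$ different chains.

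Let $E(u)$ consist of the edges within sup-distance $h+1$ of $u$. Call a cell of side $h$ bad if some link starting in it has
$$
f_{E(u)}(u,v)<\tau(v-u)-D/100 .
$$
This event is local, and its probability tends to zero as $D\to\infty$, by Lemma 3. The trail meets at most $Ckj$ cells, and each cell contains at most one of the $kj$ starting points. By (3), we may assume that at most $C\alpha kj$ of these links start in bad cells, where $\alpha$ is as small as we wish.

At least half of the $k^j$ chains then have at most $2C\alpha j$ such links. Since $f\ge0$ and $\tau(v-u)\le CD$, for small $\alpha$ these chains satisfy
$$
\sum_if_{E(u_i)}(u_i,v_i)\ge\sum_i\tau(v_i-u_i)-Dj/50. \tag{10}
$$

Apply Lemma 1 to the $2j+1$ successive portions of the probe. It shows that a given chain is produced with probability at most $\Gamma/g_G(0,y)$, where
$$
\Gamma=\prod_{i=0}^jg_G(v_i,u_{i+1})\prod_{i=1}^jg_{G\cap E(u_i)}(u_i,v_i).
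$$
So the sum of $\Gamma/g_G(0,y)$ over the chains obeying (10) is at least $k^j/4$. Each term is at most one by (2), and thus does not decrease when raised to the power $\nu\le1$. Finally, (10) gives $\Gamma\le\Phi e^{Dj/50}$. This proves (9).

*Step 2: valleys on the links.* For each link, multiply the indicator of a valley of depth $D$ by an independent Bernoulli variable, so that the product $I(u,v)$ has mean exactly $q$. For a chain let $I=\prod_iI(u_i,v_i)$, and put $N=\sum_{\rm chains}I$.

If $I=1$, then $g(0,y)\ge\Phi e^{Dj}$ by (2). The Harris inequality gives $\mathbb E[I\Phi^\nu]\ge q^j\,\mathbb E\Phi^\nu$. Therefore
$$
\mathbb E\big[N\,g(0,y)^\nu\big]\ge(qe^{\nu D})^j\sum_{\rm chains}\mathbb E\Phi^\nu. \tag{11}
$$

*Step 3: the multiplicity is small.* We have $N\le\sum_{\rm routes}\prod_iY_i$, where $Y_i$ is the sum of $I(u,v)$ over the links starting in the $i$th square of the route. For large $D$, the $Y_i$ of a route are independent.

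Fixing $v-u$ and the residue of $u$ modulo $4h$ splits $Y_i$ into at most $Ch^3$ sums of independent indicators. Each sum has mean at most $n^2q\le1$, and hence fourth moment at most $15$. It follows that $\|N\|_4\le(Ch^3)^j$.

Since $4\nu/3=0.8\lambda$, Hölder's inequality, (9) and (11) give
$$
\big(\mathbb E\,g(0,y)^{0.8\lambda}\big)^{3/4}\ge\tfrac18\,e^{-\nu\tau(y)}\big(c\,h^{-4}\,nq\,e^{0.98\nu D}\big)^j .
$$
Here $nq\ge\frac12e^{-0.55\lambda D}$ and $0.98\nu=0.588\lambda$. The last bracket therefore exceeds $e$ for large $D$. We obtain $\tau_{0.8\lambda}(y)\le\tau(y)-|y|_\infty/(3n\nu)$. ∎

Theorem 3 follows by iterating Lemma 5 from $\lambda=1$ and using monotonicity in $\lambda$.

## IV. PINNING OF A DROPLET

We hold a droplet in place by fixing spins, and release each fixed spin once the surrounding phase can reach it at a free-energy cost of at most $B$. This procedure does not look at the disorder ahead of the wall. It therefore meets valleys at their natural rate, and each encounter lowers the free energy. The droplet has only $O(L)$ free energy to lose, so the procedure must stop early.

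### A. Parameters and Release Procedure

Fix $K$ and let $L\to\infty$. Put
$$
B=\Theta\ln L,\qquad b=\Big\lfloor\frac{B}{2\ln(1+e^{8\beta})}\Big\rfloor,\qquad \mathcal K=\mathcal K(L,b/4).
$$
The constant $\Theta$ is chosen so large that
$$
L^{K+4}e^{-b/4}\to0,\qquad L^2\,\mathbb P(\mathcal K^c)\to0. \tag{12}
$$
Let $D=(40\beta+5)B$, and fix $\lambda>0$ so small that $e^{-1.1\lambda D}\ge L^{-1/2}$. This $\lambda$ is strict by Theorem 3. With $\kappa$ from Lemma 4, define
$$
d=2\kappa D,\qquad r=200\,d^2/B,\qquad M=60\beta r,\qquad \rho=C_2\,r^2/B .
$$
The constant $C_2$ is large, so that $\rho/M$ is large. All these lengths are constant multiples of $\ln L$. Let $w$ be the width given by Lemma 4 for $\kappa'=3r/D$.

Choose sites $z$, called *centers*, on a grid of spacing $\lceil5\rho\rceil$, such that their discs of radius $2\rho$ lie inside $\Lambda_L$. There are at least $c(L/\ln L)^2$ centers.

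For $S\subset\Lambda_L$, let $Z_S^\pm$ be the partition function with the spins of $S$ *pinned* at plus and those outside $\Lambda_L$ fixed at $\pm$. Each broken bond has weight $x_e$. Let $\mu_S$ be the Gibbs measure with minus spins outside, and define
$$
F(S)=\ln(Z_S^+/Z_S^-).
$$
Regard pinning as an infinite coupling to one extra spin $\sigma_*$. With plus spins outside, $e^F=(1+\langle\sigma_*\rangle)/(1-\langle\sigma_*\rangle)$. By the Griffiths inequalities, $F$ is nonnegative and increases when pins or rigid bonds are added. Also $F(\Lambda_L)\le CL$.

Let $O$ be the minus cluster containing the exterior of $\Lambda_L$. Start from $S=\Lambda_L$ and repeat the following steps.

1. Unpin the first site $i\in S$, in a fixed order, for which $\mu_{S\setminus\{i\}}(i\in O)\ge e^{-B}$. If there is none, stop.
2. Unpin every connected component of $S$ whose sup-norm diameter is at most $10M$.
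3. If the site $i_0$ removed in step 1 is the first unpinned site within distance $\rho$ of a center $z$, perform the *trial* at $z$ described below. If it succeeds, unpin the square $Q$ of half-side $3M$ centered at $i_0$, and repeat step 2.

**Proposition.** *For some deterministic center $z$, the probability that $z$ is still pinned at the end tends to one as $L\to\infty$.*

### B. Trials

Consider the moment of the trial at $z$, and let $U=\mathbb Z^2\setminus S$.

A fully pinned disc of radius $\rho$ cannot be removed by step 2, and squares released at other centers do not meet it. So the disc is first entered through step 1. The site $i_0$ is joined to the exterior within $U$, and all sites within distance $\rho-1$ of $z$ are still pinned.

Any site $i\in U$ within $2\rho$ of $z$ that has a pinned neighbor was removed in step 1, because step 2 removes whole components. Removing further pins favors minus spins. Such a site therefore satisfies
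$$
\mu_S(i\in O)\ge e^{-B}. \tag{13}
$$

**Lemma 6.** *Within distance $r+2B$ of $i_0$ there is a segment of length between $d$ and $2r$ that stays at distance at least $B$ from $U$, and whose two ends are within $2B$ of $U$.*

*Proof.* Let $H$ be the convex hull of the sites of $U$ within distance $r$ of $i_0$. Its diameter is at least $r-1$. In the direction of $z$, it extends beyond $i_0$ by at most $(r^2+2\rho)/(2\rho-2)\le B$. Hence $\partial H$ passes within $B$ of $i_0$. Follow $\partial H$ from such a point for a length $r/2$.

Suppose first that this arc meets a side of $H$ of length at least $d$. Shift that side outward by $2B$. It is now at distance $2B$ from $H$, and it contains a point within $r/2+3B$ of $i_0$. Keep the maximal piece through this point that stays at distance at least $B$ from $U$. Either this piece is the whole shifted side, or it reaches distance $r-B$ from $i_0$ and has length at least $r/2-4B\ge d$. In both cases its ends are within $2B$ of $U$.

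Otherwise, the arc contains at least $r/(8d)$ consecutive subarcs that run between vertices of $H$ and have lengths in $[2d,3d]$. The total turning of $\partial H$ is $2\pi$, so one subarc turns by at most $16\pi d/r<B/(3d)$. It lies within $B$ of its chord, and the chord has length at least $d$. Shift this chord outward by $2B$. ∎

Choose such a segment by a fixed rule, and round its ends to dual vertices $a_1,a_2$. For $k=1,2$, let $i_k$ be a site of $U$ nearest to $a_k$. It has a pinned neighbor, obtained by stepping toward $a_k$. The dual edge between these two sites is the $k$th *contact edge*. Orient it with $i_k$ on its left, and call its starting vertex $u_k$. Then $|u_k-a_k|_1\le5B$.

The events $\{i_k\in O\}$ are decreasing in the spins. By (13) and the FKG inequality,
$$
\mu_S(\mathcal T)\ge e^{-2B},\qquad \mathcal T=\{i_1\in O,\ i_2\in O\}. \tag{14}
$$

Let $\mathcal B(M')=\{u:\tau(u-i_0)\le M'\}$. By (6), $\mathcal B(3M)$ lies within Euclidean distance $3M/2$ of $i_0$, well inside $Q$. Let $G$ be the set of edges dual to the bonds that meet $Q$ and do not have both ends pinned. The trial *succeeds* if three conditions hold:

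(a) $f_G(u,v)\ge\tau(v-u)-B$ for all $u,v\in\mathcal B(2M)$.

(b) $f^{(B)}(u,v)\le\tau(v-u)+B$ for all $u,v\in\mathcal B(2M)$.

(c) $f^{(w)}(a_1,a_2)\le\tau(a_2-a_1)-D$.

In (b) and (c) the pins are ignored.

**Lemma 7.** *Uniformly in $z$,*
$$
\mathbb P(\text{success at }z)\ge L^{-1/2}\big[\mathbb P(\text{a trial occurs at }z)-o(1)\big].
$$

*Proof.* Before the trial, the procedure has read only the $\varepsilon_i$ within distance $2$ of $U$ and those in the $2\rho$-discs of earlier trials. Given this information $\mathcal F$, the other $\varepsilon_i$ retain their product law.

Condition (a) is determined by $\mathcal F$. Condition (c) involves only unread sites, and has probability at least $L^{-1/2}$ by Lemma 4. Conditions (b) and (c) are increasing in the vacancies.

Let $\mathcal G$ be the event of Lemma 3 for the disc of radius $2\rho$ about $z$. It implies (a) and (b). The Harris inequality therefore gives $\mathbb P(\text{success}\mid\mathcal F)\ge L^{-1/2}\,\mathbb P(\mathcal G\mid\mathcal F)$. Average over the histories that lead to a trial at $z$, and use $\mathbb P(\mathcal G)\to1$. ∎

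### C. Free Energy Released by a Success

**Lemma 8.** *For large $L$, on the event $\mathcal K$, every success lowers $F$ by at least $B-\ln2$.*

*Proof.* Introduce an intermediate model. Its pinned sites are $S\setminus Q$. Bonds with both ends in $S$ are rigid, except those whose dual edges lie in $\mathcal B(3M)$, which we call *freed*. Let $G'$ be $G$ together with the freed edges. Denote the measures of this model by $\mu'_\pm$ and its free energy by $F'$. By monotonicity, $F'\ge F(S\setminus Q)$.

Let $\mathcal U$ be the event that no freed bond is broken. Every component of $S$ extends outside $Q$, so $\mathcal U$ occurs exactly when all of $S$ is plus. Hence
$$
F(S)-F'=\ln\frac{\mu'_+(\mathcal U)}{\mu'_-(\mathcal U)}. \tag{15}
$$
Given the spins outside $Q$, the configurations in $Q$ correspond bijectively to the sets $\omega\subset G'$ with a prescribed boundary $\partial\omega=A$. In these terms $\mathcal U=\{\omega\subset G\}$. If all spins outside $Q$ are plus, $\mathcal U$ has probability
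$$
p_*=Z_G(\emptyset)/Z_{G'}(\emptyset).
$$

*The numerator.* Under $\mu'_+$, reveal the minus clusters that meet the complement of $Q$. By (5), with probability at least $1/2$ they stay far from the freed bonds. The unrevealed spins then see plus spins outside $Q$ and at some additional sites. The indicator of $\mathcal U$ is a product of factors $(1+\sigma_i\sigma_j)/2$. Additional plus spins increase its mean, by the Griffiths inequalities. Thus
$$
\mu'_+(\mathcal U)\ge p_*/2. \tag{16}
$$

*The denominator.* Fix the spins outside $Q$, and let $W$ be the weight of the $\omega\subset G$ for which $\mathcal T$ occurs. We claim that
$$
W\le e^{-3B}Z_G(\emptyset)\,\langle A\rangle_{G'}. \tag{17}
$$

Orient the broken dual edges with the minus spin on the left, and continue them by turning left whenever there is a choice. This divides them into closed trails. A probe that inspects left first, then straight, then right follows such a trail, once its first edge is prescribed.

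On $\mathcal U\cap\mathcal T$, the trail through a contact edge separates $O$ from a component of $S$. Its diameter therefore exceeds $10M$, and it leaves $\mathcal B(M)$. Consider its passage through $\mathcal B(M)$ that contains the contact edge. The passages of the two contact edges either coincide or have no edge in common.

*Case 1: they coincide.* Then a probe from $u_1$ to $u_2$, or from $u_2$ to $u_1$, succeeds. By Lemma 1 and (2), each possibility has weight at most
$$
Z_G(\emptyset)\,\langle A\triangle u_1u_2\rangle_G\;g_G(u_1,u_2)\le Z_G(\emptyset)\,\langle A\rangle_{G'}\,\frac{g_G(u_1,u_2)}{g_{G'}(u_1,u_2)} .
$$
Conditions (a) and (c) give
$$
f_G(u_1,u_2)\ge\tau(a_2-a_1)-20\beta B-B,\qquad f_{G'}(u_1,u_2)\le\tau(a_2-a_1)-D+20\beta B .
$$
By the choice of $D$, the last ratio is at most $e^{-4B}$.

*Case 2: they are disjoint.* Then four edge-disjoint arms join $u_1$ and $u_2$ to vertices just outside $\mathcal B(M)$. These four outer ends are corners of minus sites, so they avoid the disc of radius $\rho-2$ about $z$. Since $\rho/M$ is large, they lie within $\tau$-distance $M/100$ of one half of $\partial\mathcal B(M)$, cut off by a line through $i_0$.

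By convexity and symmetry, $\tau(y)\ge\tau(e_1)|y|_\infty$, where $e_1=(1,0)$. Thus $\mathcal B(M)$ lies in a square of $\tau$-perimeter $8M$, and half of its own boundary has $\tau$-length at most $4M$. Two of the four ends, say $v$ and $v'$, therefore satisfy $\tau(v-v')\le1.4M$.

Let $u,u'\in\{u_1,u_2\}$ be the inner ends of these two arms. They are within $\tau$-distance $6\beta r$ of $i_0$. Fix the ends, orientations and first edges of the two arms. Lemma 1 and (2) bound the corresponding weight by
$$
Z_G(\emptyset)\,\langle A\rangle_{G'}\,\frac{g_G(u,v)\,g_G(u',v')}{g_{G'}(v,v')\,g_{G'}(u,u')} .
$$
By (a) and (b), minus the logarithm of the last ratio is at least
$$
2(M-6\beta r-B)-(1.4M+B)-(12\beta r+B)=12\beta r-4B\ge4B .
$$

The number of choices in the two cases is polynomial in $B$, which proves (17).

Dividing (17) by $Z_{G'}(A)$ and averaging over the outside spins gives $\mu'_-(\mathcal U\cap\mathcal T)\le p_*e^{-3B}$. The left side equals $\mu'_-(\mathcal U)\,\mu_S(\mathcal T)$. By (14), $\mu'_-(\mathcal U)\le p_*e^{-B}$. Together with (15) and (16), this proves the lemma. ∎

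*Proof of the Proposition.* The quantity $F$ starts below $CL$, never increases and stays nonnegative. On $\mathcal K$ there are therefore at most $CL$ successes. There are never more than $L^2$, so by (12) their expected number is at most $CL$.

Some center thus has success probability at most $C(\ln L)^2/L$. By Lemma 7, a trial occurs there with probability at most $C(\ln L)^2L^{-1/2}+o(1)$. A center at which no trial occurs stays pinned. ∎

## V. NONCONSERVED KINETICS

### A. Droplet Lifetime

We now show that the final pins can be discarded. Work on the event $\mathcal K$, and let the final pinned set $S$ be nonempty. Distances in this subsection are graph distances.

Let $k\notin S$ be within distance $b$ of $S$, and let $i$ be a nearest pinned site. Each free spin is minus with conditional probability at least $(1+e^{8\beta})^{-1}$. Apply the FKG inequality along a shortest path from $k$ to $i$. Since the procedure has stopped,
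$$
e^{-B}>\mu_{S\setminus\{i\}}(i\in O)\ge(1+e^{8\beta})^{-b}\,\mu_S(k\in O).
$$
Hence $\mu_S(k\in O)\le e^{-B/2}$. In particular $k$ lies in $\Lambda_L$, and
$$
\mu_S\big(\mathrm{dist}(O,S)\le b\big)\le CL^2e^{-B/2}. \tag{18}
$$

Define $\mathcal V=\{\mathrm{dist}(O,S)>b/2\}$ and $\pi=\mu_\emptyset(\,\cdot\mid\mathcal V)$. The measure $\pi$ has no pins. Given $O=o$, the neighbors of $o$ are plus, and the remaining spins have a Gibbs law with plus boundary conditions. Let $\chi(o)$ be the conditional probability that all of $S$ is plus. Then $\mu_S(O=o)$ is proportional to $\mu_\emptyset(O=o)\,\chi(o)$.

Let $\chi_*$ be the probability that all of $S$ is plus when all spins at distance at least $b/2-1$ from $S$ are fixed at plus. For $o$ allowed by $\mathcal V$,
$$
\chi_*/2\le\chi(o)\le\chi_* .
$$
The upper bound is the FKG inequality. For the lower bound, reveal the minus clusters that meet those distant sites. By (5), with probability at least $1/2$ they stay away from $S$. The conditional probability is then at least $\chi_*$, again by FKG.

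Consequently $\pi(O=o)\le2\mu_S(O=o\mid\mathcal V)$.

Let $\mathcal E\subset\mathcal V$ be the event that $\mathrm{dist}(O,S)\le b$, or that some minus cluster other than $O$ has diameter at least $b/4$. By (5) and (18),
$$
\pi(\mathcal E)\le CL^2e^{-b/4}.
$$
A single flip can lead out of $\mathcal V$ only from a configuration in $\mathcal E$.

Start the dynamics in $\Lambda_L$ from $\pi$, with minus spins outside, and suppress the flips that would leave $\mathcal V$. By detailed balance, $\pi$ is stationary for this process. The probability that any flip is suppressed before time $L^K$ is at most
$$
L^K|\Lambda_L|\,\pi(\mathcal E)\le CL^{K+4}e^{-b/4},
$$
which tends to zero by (12). Until such a flip, the process follows the ordinary dynamics and lies below $\xi^L_t$.

For $z\in S$, conditioning on $O$ shows that $\pi(\sigma_z)\ge\langle\sigma_z\rangle^+$. Take the center $z$ of the Proposition and average over the disorder. This gives
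$$
\mathbb E[\varepsilon_z\xi^L_t(z)]\ge m-o(1)\qquad\text{for all }t\le L^K .
$$
The box $z+\Lambda_{L'}$ contains $\Lambda_L$ when $L'\ge2L$. By monotonicity and translation invariance, the same bound holds at the center of $\Lambda_{L'}$. Since $K$ is arbitrary, Theorem 1 follows. ∎

On $\mathcal K$, the Peierls estimate also gives $\mu_\emptyset(\mathcal V)\to0$, because $\mathcal V$ requires a broken closed trail around a component of $S$. The event $\mathcal V$ is increasing in the spins, so $\xi^L_t$ remains in it with high probability until time $L^K$. The mixing time of the box therefore exceeds $L^K$ with probability tending to one.

### B. Growth After a Quench

Suppose that $R(s)\ge s^\theta$. Put $L=\lfloor s^\theta\rfloor$ and let $s\le t\le s^K$. All errors $o(1)$ below refer to $s\to\infty$ and are uniform in $t$.

For a site $i$, run two droplet processes $\xi^\pm$ in the box $i+\Lambda_L$, using the same clocks as $\sigma_t$. They start at time $0$ from the uniform states $\pm$, with the opposite spins frozen outside. Always $\xi^+_t\le\sigma^+_t$ and $\sigma^-_t\le\xi^-_t$.

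If $\sigma_s$ agrees with $\sigma^+_s$ on the occupied sites of the box, then on those sites
$$
\xi^+_t\le\sigma_t\le\sigma^+_t\qquad\text{for all }t\ge s. \tag{19}
$$
The mirror statement holds for the minus sign.

Let $\mathcal A^\pm_i$ be the event that $i$ is occupied, that $\sigma_s$ agrees with $\sigma_s^\pm$ on the occupied sites of the box, and that $\xi^+_t(i)=1$ and $\xi^-_t(i)=-1$. On $\mathcal A_i^+$ we have $\sigma_t(i)\ne\sigma^-_t(i)$. On $\mathcal A_i^-$ we have $\sigma_t(i)\ne\sigma_t^+(i)$.

By spin-flip symmetry and Theorem 1,
$$
\mathbb P\big(\varepsilon_i=1,\ \xi_t^+(i)=1,\ \xi^-_t(i)=-1\big)\ge\mathbb E[\varepsilon_i\xi^+_t(i)]\ge m-o(1).
$$
The box is pure at time $s$ with probability at least $1-\eta$. Therefore
$$
\mathbb P(\mathcal A^+_i)=\mathbb P(\mathcal A^-_i)\ge(m-\eta)/2-o(1).
$$

Influence spreads at a bounded speed [12], and the droplet processes use only local randomness. So there is a constant $v_0$ such that these events, at any fixed number of sites separated by at least $v_0s$, are independent up to an error $o(1)$.

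Take $N$ such sites on a line, with $N$ fixed so that $2[1-(m-\eta)/3]^N<1-\eta$. A box containing them is impure at time $t$ as soon as one event $\mathcal A^+_i$ and one event $\mathcal A^-_{i'}$ occur. For large $s$, it is thus pure with probability less than $1-\eta$. This proves $R(t)\le vs$ with $v=Nv_0$.

For the correlation function, define $Y_i=0$ if the box around $i$ is impure at time $s$. Otherwise let $Y_i$ be $\varepsilon_i\xi^+_t(i)$ or $\varepsilon_i\xi^-_t(i)$, according to the replica with which $\sigma_s$ agrees. If it agrees with both, take the mean.

Theorem 1 and $\mathbb E[\varepsilon_i\sigma_t^+(i)]\to m$ give $\mathbb E[\varepsilon_i(\sigma^+_t(i)-\xi^+_t(i))]=o(1)$. By (19),
$$
\mathbb E|Y_i-\varepsilon_i\sigma_t(i)|\le\eta+o(1).
$$
The $Y_i$ have mean zero by symmetry, and $\mathbb E[Y_0Y_r]=o(1)$ for $|r|\ge v_0s$. Hence $|C(r,t)|\le2\eta+o(1)$.

Finally, suppose that a large $s$ satisfies $R(s)\ge s^\theta$. Then $R(t)\le vs<t^\theta$ throughout $s^{2/\theta}\le t\le s^K$. In the variable $\ln\ln t$, every sufficiently late window of length $\ln K$ therefore meets $\{R(t)\ge t^\theta\}$ in a set of diameter at most $\ln(2/\theta)$. The upper density is at most $\ln(2/\theta)/\ln K$, and $K$ is arbitrary. This proves Theorem 2. ∎

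## VI. SUMMARY AND DISCUSSION

We have shown that logarithmic barriers do not describe the late stages of nonconserved ordering in the planar DIM above the percolation threshold at low temperature. Droplet lifetimes and mixing times exceed every power of the size, and no positive growth exponent can persist.

Theorem 3 explains why. A logarithmic barrier arises when a trap of depth $D$ has probability $e^{-\lambda D}$ with a fixed $\lambda$, as a row of vacancies does. Lemma 5 shows that such traps combine into larger ones with a smaller $\lambda$, without limit. The lengths in the proof grow very quickly under this iteration. Our results are therefore consistent with Eq. (1) as a description of the times reached in simulations [4,6,7].

The same proofs apply to bond dilution with $1/2<p<1$, on replacing vacant sites by absent bonds. In that setting they replace the polynomial bound on the mixing time in Ref. [8] by a superpolynomial one. They also remove the dependence on $\lambda$ of the temperature threshold in Ref. [10].

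Several questions remain open:

(a) We obtain no explicit rate, so the logarithmic law of Huse and Henley is not proved.

(b) Theorem 2 allows a set of exceptional times of density zero. Its hypothesis uses the replica length, which is equivalent to the other usual lengths under single-length scaling; we do not prove that scaling. Theorem 1 has neither limitation.

(c) The argument uses monotone kinetics, planarity and low temperature. It does not cover conserved kinetics, three dimensions or temperatures near $T_c$.

(d) Nothing is claimed at $p=p_c$, where the surface tension vanishes and logarithmic barriers are expected [5,7].
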